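\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Poincar\'e duality from the fundamental class]{Poincar\'e duality for Rabinowitz Floer homology from the fundamental class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cieliebak, Hingston and Oancea that Rabinowitz Floer homology, for closed and for open strings, is a graded Frobenius algebra which Poincar\'e duality identifies with Rabinowitz Floer cohomology. The duality is the cap product with an explicit fundamental class, and its invertibility follows formally from two identities for the secondary continuation map. We also recover the open-closed TQFT relations, except for one clause which concerns finite dimensional open sectors.
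\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The boundary of a compact oriented manifold inherits a fundamental class through the connecting homomorphism, and Poincar\'e duality on the boundary is the cap product with this class. Rabinowitz Floer homology~\cite{CF,CFO} enlarges the cohomology of the boundary of a Liouville domain by closed Reeb orbits, traversed in either direction. Cieliebak, Hingston and Oancea~\cite{CHO} proved that it satisfies a multiplicative Poincar\'e duality, and thereby explained the symmetry between the Chas--Sullivan and Goresky--Hingston products on loop spaces. In this paper we prove their theorem by way of the fundamental class.

\smallskip
{\bf Poincar\'e duality. }
Let $(V,\theta)$ be a Liouville domain of dimension $2n$, and let $L\subset V$ be an oriented Spin exact Lagrangian which is conical near its Legendrian boundary. As in~\cite{CHO} we assume that $V$ and $L$ are graded; otherwise degrees are to be read modulo $2$. To treat closed and open strings together we put
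$$
(\Sigma,m)=(\p V,2n)\qquad\text{or}\qquad(\Sigma,m)=(\p L,n).
$$
We write $RF\HH_*=RFH_{*+n}$ and $RF\HH^*=RFH^{*+n}$. The pair-of-pants product $\mu$ on $RF\HH_*(\Sigma)$ then has degree zero.

\begin{theorem}[Poincar\'e duality]\label{thm:PD}
With coefficients in any commutative unital ring, $RFH^*(\Sigma)$ carries a canonical secondary pair-of-pants product $\circledast$. There is a canonical class $e\in RF\HH^{1-m}(\Sigma)$ such that the cap product with $e$ is an isomorphism of unital algebras
$$
PD:\bigl(RF\HH_*(\Sigma),\mu\bigr)\stackrel{\simeq}\longrightarrow\bigl(RF\HH^{1-m-*}(\Sigma),\circledast\bigr).
$$
\end{theorem}

For $\Sigma=\p V$ this reads $RFH_*\cong RFH^{1-*}$, and $\circledast$ has degree $n-1$ on $RFH^*$.

\smallskip
{\bf Graded Frobenius algebra structure. }
Over a field, the transpose of $\circledast$ is the secondary pair-of-pants coproduct $\lambda$, of degree $1-m$. We denote by $\tau$ the graded flip of tensor factors.

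\begin{theorem}[Graded Frobenius algebra structure]\label{thm:Frob}
With field coefficients, $(RF\HH_*(\Sigma),\mu,\lambda)$ is a graded Frobenius algebra whose counit is evaluation against $e$. It is commutative and cocommutative for $\Sigma=\p V$. The map $PD$ is an isomorphism of graded Frobenius algebras onto $(RF\HH^{1-m-*}(\Sigma),\lambda^\vee\tau,\tau\mu^\vee)$.
\end{theorem}

These are Theorems~1.1 and~1.2 of~\cite{CHO} together with their Lagrangian versions. Frobenius algebras are understood in Tate vector spaces, see~\S\ref{sec:Frob}.

\smallskip
{\bf Open-closed relations. }
The two sectors are linked by the closed-open map $\zeta$ and the open-closed map $\zeta^*$. Let $c_V,c_L$ be their copairings $\lambda(1)$.

\begin{theorem}[Open-closed relations]\label{thm:TQFT}
With field coefficients, $\zeta$ is a unital algebra map with central image, and
$$
(1\otimes\zeta)c_V=(\zeta^*\otimes1)c_L,\qquad \zeta\zeta^*=0.
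$$
Poincar\'e duality carries $\zeta$ to $(-1)^n(\zeta^*)^\vee$ and $\zeta^*$ to $\zeta^\vee$.
\end{theorem}

This gives the TQFT extension~\cite[Theorem~1.3]{CHO} whenever $RFH_*(\p L)$ is zero or infinite dimensional, and in particular for loop spaces. In the remaining case that theorem asserts one further identity, which we do not prove; see Remark~\ref{rmk:Cardy}.

\smallskip
{\bf Idea of the proof. }
Cohomology is a bimodule over homology, and there is a secondary continuation map $\sigma$ from cohomology to homology. For cohomology classes $f,g$ and a homology class $x$, it satisfies
$$
f\circledast g=f\,\sigma(g)=\pm\,\sigma(f)\,g,\qquad \sigma(fx)=\sigma(f)\,x .
$$
A connecting homomorphism of the action filtration provides a class $e$ with $\sigma(e)=1$. Then $\sigma(ex)=x$ and $e\,\sigma(g)=g$, so $x\mapsto ex$ is inverse to $\sigma$. The class $e$ for open strings is the image under $\zeta$ of the one for closed strings.

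\smallskip
{\bf Structure of the paper and relation to earlier work. }
After recollections in~\S\ref{sec:Floer}, we prove the three theorems in~\S\S\ref{sec:PD}--\ref{sec:TQFT}.

The additive duality is due to Cieliebak and Oancea~\cite[Theorem~9.4]{CO}; we do not assume it. In~\cite[\S\S4.3--4.5]{CHO} the duality map is a component of the Floer differential of a dented Hamiltonian, and its multiplicativity is derived from the confinement lemmas of~\cite{CO} and a study of products on acyclic cones. The Frobenius structure then requires comparing this map with the copairing, again by confinement~\cite[\S5.7]{CHO}. A second proof~\cite{CO-cones} develops homotopy coherent products on mapping cones. None of these steps is needed here: we only use the action filtration and the convexity of spaces of Floer data. Nondegenerate pairings on the Rabinowitz Fukaya category were constructed by Bae, Jeong and Kim~\cite{BJK} under a finiteness hypothesis, using integration over $L$, and by Gao~\cite{Gao} for nondegenerate Liouville manifolds, using a residue.

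We owe to~\cite{CHO} the secondary operations themselves, for which we take the direct definitions of \S\S5.5 and~5.7 there. Parts (a) and (c) of Proposition~\ref{prop:identities} correspond to relations proved in~\cite[\S\S5.6, 6.2]{CHO}, and the device of writing a Hamiltonian as a sum of two steep ones also comes from there. We obtain these relations from one lemma. Our main point is that they reduce the whole duality theorem to finding a preimage of the unit. This deduction is modelled on the familiar TQFT argument for the nondegeneracy of the pairing.

\section{Recollections on Floer homology}\label{sec:Floer}

This section fixes notation and lists the standard facts that we use. Coefficients lie in a commutative unital ring, degrees are shifted by $n$ as above, and signs follow the Koszul rule. For open strings, read chords for orbits, strips for cylinders, and discs with three boundary punctures for pairs-of-pants.

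\subsection{Hamiltonians and windows}
Let $r$ be the radial coordinate on the completion of $V$, with $\p V=\{r=1\}$. All our Hamiltonians lie in the plane $\cH$ of functions\footnote{If $L$ is conical only on a thinner collar, replace $\frac12$ by a number closer to $1$. This only changes constants.}
$$
H_{p,q}=\begin{cases}-p/2,& r\le\frac12,\\ p(r-1),&\frac12\le r\le1,\\ q(r-1),& r\ge1.\end{cases}
$$
We call $p$ the inner and $q$ the outer slope. Note that $H_{p,q}\le H_{p',q'}$ iff $p\ge p'$ and $q\le q'$. Outer slopes are always taken outside the closed null set formed by $0$ and the signed periods of Reeb orbits and chords.

An orbit of a function $h(r)$ has action $rh'(r)-h(r)$. Hence the orbits of $H_{p,q}$ in $\{r\le\frac12\}$ have action between $p/2$ and $p$. Those at $r=1$ are Reeb orbits or constants with signed period $T$ between $p$ and $q$, and have action $T$. For chords, a primitive of $\theta|_L$ contributes a correction which is bounded independently of $p,q$.

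A \emph{window} is an interval $I=(a,b)$ with generic ends, and $FC^I=FC^{<b}/FC^{<a}$ is the truncated Floer complex. As usual, it is formed after rounding the corners (say by mollification, which is linear and preserves inequalities) and adding a small generic perturbation. The resulting errors in the action are too small to affect the windows under consideration. For each finite window $I$ there is $t_I>0$ such that
$$
FC^I(H_{p,q})=0\qquad\text{if }\ p,q\ge t_I\ \text{ or }\ p,q\le-t_I .
$$
We call these Hamiltonians \emph{steep}, of sign $+$ and $-$ respectively.

\subsection{TQFT operations}
Let $S$ be a connected Riemann surface whose ends are divided into inputs and outputs and labelled by elements of $\cH$. We list the labels as (inputs; outputs). A \emph{datum} consists of a family of almost complex structures, cylindrical at infinity, and an $\cH$-valued $1$-form $\kappa$ on $S$ with $d\kappa\le0$ which vanishes along $\p S$ and equals $H\,dt$ far out on an end labelled $H$. By Stokes' theorem, data exist iff
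$$
\text{sum of the input labels}\ \le\ \text{sum of the output labels}.
$$
The forms $\kappa$ make up a convex set, so the space of data is then contractible. We also allow \emph{broken} data, in which chains of continuation cylinders are attached to the ends.

The following facts are standard; see~\cite{Seidel,AS,Ritter}, \cite[\S10]{CO} and, for a systematic treatment of families of monotone data, \cite{AGV}.

\smallskip
(F1) \emph{Operations and homotopies.} A datum defines a chain map $\psi$, and a broken datum defines the composite of the maps of its components. A path of data, along which the conformal structure may also vary, defines a homotopy $k$ with $[\p,k]=\psi_{\rm end}-\psi_{\rm start}$. It is additive under concatenation. If only one component of a broken datum moves, then $k$ is the homotopy of that component composed with the maps of the others. On a fixed $S$, two paths with the same endpoints give homotopies which differ by some $[\p,h]$. None of $\psi,k,h$ increases the action. Thus a surface with one input and one output preserves windows, and a pair-of-pants maps windows $(a,b)$ and $(a',b')$ to the window $(\max\{a+b',a'+b\},b+b')$.

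\smallskip
(F2) \emph{Continuation.} Let $H\le H'$ and let $I$ be a possibly infinite window. Then $FH^I(H)\to FH^I(H')$ is an isomorphism in each of these cases:
\begin{itemize}
\item[(a)] the outer slopes agree, and no Hamiltonian on the segment from $H$ to $H'$ has an orbit whose action is an end of $I$;
\item[(b)] the inner slopes agree, and no orbit at $r=1$ with signed period between the two outer slopes has action in $I$.
\end{itemize}
Case (a) is the usual homotopy invariance. In case (b), choose the roundings and perturbations to agree near all orbits with action in $I$. The chain map is then triangular with respect to the action, and the constant solutions give the identity on the diagonal.

\smallskip
(F3) \emph{Turning an end around.} An output labelled $H$ can be read as an input labelled $-H$ without changing the moduli spaces. Correspondingly, $FC^{-I}(-H)$ is the dual complex of $FC^I(H)$.

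\subsection{Rabinowitz Floer homology and cohomology}
From now on $s$ is a large generic parameter and
$$
\ell=H_{s,s},\qquad H=H_{-s,s}=|\ell|,\qquad\text{so that}\quad -H\le\pm\ell\le H .
$$
For a finite window $I$ let $A^I=\varinjlim_sFH^I(H)$ and $B^I=\varprojlim_sFH^I(-H)$. Taking limits degreewise, put
$$
A=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}A^{(a,b)},\qquad B=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}B^{(a,b)} .
$$
By the definitions in~\cite{CO,CHO} and (F3), we have $A_*=RF\HH_*(\Sigma)$ and $B_*=RF\HH^{-m-*}(\Sigma)$. An identity between operations on $A$ and $B$ can be checked in finite windows, with $s$ large compared to them.

The pairs-of-pants labelled $(H,H;2H)$, $(-2H,H;-H)$ and $(H,-2H;-H)$ define the product $\mu$ and the \emph{cap products} $B\otimes A\to B$ and $A\otimes B\to B$. All three have degree zero and are written as juxtaposition. By (F1) they make $A$ a unital associative algebra, graded commutative for closed strings, and $B$ a unital $A$-bimodule.

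\section{Poincar\'e duality with products}\label{sec:PD}

In this section we prove Theorem~\ref{thm:PD}.

\subsection{Secondary operations}
Let $S$ be a labelled cylinder, a pair-of-pants, or the disc with an interior input and a boundary output which defines $\zeta$. We number the output $0$ and the inputs from $1$, and give the ends finite windows $I_j$ related as in (F1).

\begin{definition}
A \emph{cut} is a pair $(j,N)$ such that $FC^{I_j}(N)=0$ and some datum is broken at $N$ on the end $j$. Two cuts are \emph{compatible} if some datum is broken at both.
\end{definition}

A datum broken at a cut induces the zero map on the truncated complexes. Given cuts $\alpha,\beta$, choose a path from a datum broken at $\alpha$ to one broken at $\beta$. On the truncated complexes its homotopy is a chain map of degree $1$. We denote the induced map on homology by $[\alpha,\beta]$.

\begin{lemma}\label{lem:cuts}
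The map $[\alpha,\beta]$ depends only on the cuts, and
$$
[\alpha,\beta]+[\beta,\gamma]=[\alpha,\gamma].
$$
It vanishes if $\alpha$ and $\beta$ are compatible, or if they lie on the same end and are steep of the same sign.
\end{lemma}

\begin{proof}
By (F1), the choice of a path with given endpoints does not matter. Two data broken at $(j,N)$ can be joined through such data, by deforming the two sides of the break separately. The homotopy of such a path factors through $FC^{I_j}(N)=0$, so the choice of endpoints does not matter either. Additivity follows by concatenation, and for compatible cuts we can use a constant path.

Finally, let $(j,N)$ and $(j,N')$ be steep of the same sign. Then $\min(N,N')$ lies in $\cH$ and is steep. The Hamiltonians at which a datum can break on the end $j$ are described by one upper and one lower bound, and a datum can break at any two comparable ones. So $(j,\min(N,N'))$ is a cut compatible with both.
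\end{proof}

We may therefore write $j^\pm$ for any steep cut of sign $\pm$ on the end $j$, and we may replace a cut in a bracket by a compatible one.

\begin{definition}
The \emph{secondary continuation map} is $\sigma=[1^-,1^+]$ on the cylinder $(-H;H)$. The \emph{secondary product} is
$$
f\circledast g=(-1)^{|f|}\,[1^+,2^+](f\otimes g)\qquad\text{on the pair-of-pants }(-2H,-2H;-H).
$$
\end{definition}

In both cases $\pm\ell$ provide the required cuts. In particular, the primary continuation map $B\to A$ and the primary product on $B$ vanish. The sign $(-1)^{|f|}$ is the usual one for shifting a product of degree $1$ to degree $0$.

Attaching a fixed continuation cylinder preserves cuts, and for large $s$ one path serves any two choices of windows. By Lemma~\ref{lem:cuts}, both operations thus pass to the limit and give canonical maps $\sigma:B\to A$ and $\circledast:B\otimes B\to B$ of degree $1$.

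If we turn all ends around, the path defining $\circledast$ becomes a path of data on $(H;2H,2H)$ which starts broken at $-\ell$ on one output and finishes broken at $-\ell$ on the other. This is the family which defines the secondary coproduct in~\cite[\S5.5]{CHO}.

\begin{proposition}\label{prop:identities}
For $f,g\in B$ and $x\in A$ the following hold.
\begin{itemize}
\item[(a)] $f\circledast g=f\,\sigma(g)=(-1)^{|f|+1}\sigma(f)\,g$.
\item[(b)] $\sigma(fx)=\sigma(f)\,x$.
\item[(c)] $\zeta\sigma=\sigma\zeta$.
\end{itemize}
\end{proposition}

\begin{proof}
Attach the path of cylinders defining $\sigma$ to the end $j$ of a fixed datum. By (F1), this shows that $[j^-,j^+]$ is the primary operation composed with $\sigma$ at that end. So it suffices to find compatible cuts on different ends.

(a) On $(-2H,-2H;-H)$ we can break either input at $H$, which gives
$$
[1^-,1^+](f\otimes g)=\sigma(f)\,g,\qquad[2^-,2^+](f\otimes g)=(-1)^{|f|}f\,\sigma(g).
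$$
The Hamiltonians $N_\pm=\pm\ell-H/2$ are steep of sign $\pm$, with $-2H\le N_\pm$ and $N_++N_-=-H$. Hence $(1,N_\pm)$ is compatible with $(2,N_\mp)$, and
$$
[2^-,2^+]=[1^+,2^+]=[1^+,1^-]=-[1^-,1^+].
$$

(b) On $(-2H,H;3H)$ we can break the first input at $2H$, or the output at $-H$. Thus $[1^-,1^+]$ and $[0^-,0^+]$ send $f\otimes x$ to $\sigma(f)x$ and $\sigma(fx)$. The cuts $(1,\pm2\ell)$ and $(0,\pm2\ell+H)$ are steep of sign $\pm$ and compatible, so the two brackets agree.

(c) On the disc $(-H;H)$ we have $[1^-,1^+]=\zeta\sigma$ and $[0^-,0^+]=\sigma\zeta$, and $(1,\pm\ell)$ is compatible with $(0,\pm\ell)$.
\end{proof}

\subsection{The fundamental class}

\begin{proposition}\label{prop:e}
There is a class $e\in B_{-1}$ with $\sigma(e)=1$.
\end{proposition}

\begin{proof}
Since $\zeta(1)=1$, Proposition~\ref{prop:identities}(c) reduces the claim to closed strings. Fix a generic $\delta>0$ and put $F=H_{s,\delta}$ and $G=H_{-s,\delta}$. Then
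$$
-H\le F\le G\le H,\qquad F\le\ell,\qquad-\ell\le G .
$$
All orbits of $F$ have action $>\delta$, and all orbits of $G$ have action $<\delta$. Consider the composite continuation maps
$$
\psi_+:FC(-H)\to FC(F)\to FC(G),\quad\psi_-:FC(-H)\to FC(-\ell)\to FC(G).
$$
The map $\psi_+$ kills $FC^{<\delta}(-H)$. By (F2b) and (F2a) it induces an isomorphism
$$
\phi:FH^{(\delta,\infty)}(-H)\stackrel\simeq\longrightarrow FH(F)\stackrel\simeq\longrightarrow FH(G).
$$
As $G\ge0$, the count of planes defines a unit class $1\in FH(G)$. Let $u\in FC(-H)$ be a chain representing $\phi^{-1}(1)$, and consider the class
$$
[\p u]\in FH^{<\delta}(-H).
$$
It is the image of $\phi^{-1}(1)$ under the connecting homomorphism. Units, connecting homomorphisms and $\phi$ are compatible with continuation in $s$. So these classes define an element of $\varprojlim_aB^{(a,\delta)}$, and hence a class $e\in B_{-1}$.

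Let $k$ be the homotopy from $\psi_-$ to $\psi_+$ given by a path of data on the cylinder $(-H;G)$. Then
$$
k\,\p u=\psi_+u-\psi_-u-\p ku .
$$
Every chain in $FC(G)$ has action $<\delta$, so we can read this equation in $FC^{(a,\delta)}(G)$. There $\psi_-u=0$ for large $s$, because all orbits of $-\ell$ have action $<a$. Hence $k\,\p u$ represents the unit.

In the window $(a,\delta)$, both $-\ell$ and $F$ are cuts of the cylinder $(-H;H)$, and $F$ is compatible with $\ell$. So $k$ followed by the continuation map from $G$ to $H$ induces $\sigma$. Thus $\sigma(e)=1$ in each of these windows, and therefore in $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PD}}
Define $PD:A_*\to B_{*-1}$ by $PD(x)=ex$. Parts (b) and (a) of Proposition~\ref{prop:identities} give
$$
\sigma(ex)=\sigma(e)\,x=x,\qquad e\,\sigma(g)=\sigma(e)\,g=g .
$$
Hence $PD=\sigma^{-1}$. In particular, $PD$ and $e$ do not depend on any choices. Moreover,
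$$
\sigma(f\circledast g)=\sigma\bigl(f\,\sigma(g)\bigr)=\sigma(f)\,\sigma(g).
$$
So $PD$ is an isomorphism of algebras. It follows that $\circledast$ is associative with unit $e$, and graded commutative for closed strings.\qed

\begin{remark}
The class $e$ is represented in action $<\delta$ for arbitrarily small $\delta>0$, and moving a generic window by such a $\delta$ does not change $A^I$ or $B^I$. The same two identities therefore show that $\sigma:B^I\to A^I$ is an isomorphism in every finite window. This is the filtered form of the duality.
\end{remark}

\section{Graded Frobenius algebra structure}\label{sec:Frob}

In this section we deduce Theorem~\ref{thm:Frob} by linear algebra. From now on the coefficients form a field.

\subsection{Tate vector spaces}
A space is \emph{linearly compact} if it is an inverse limit of finite dimensional discrete spaces. A graded space is \emph{Tate} if each of its homogeneous parts has an open linearly compact subspace. We use the following general facts about topological duals and the completed tensor products $\otimes^*,\otimes^!$, see~\cite[\S2]{CO-Frob} and~\cite{CO-Tate}. If $X$ is graded Tate, then so is $X^\vee$, and $X^{\vee\vee}=X$. Continuous bilinear products on $X$ are the same as continuous maps $X\otimes^*X\to X$, and $(X\otimes^*X)^\vee=X^\vee\otimes^!X^\vee$. An element of $X\otimes^!Y$ is determined by its contractions with the elements of $X^\vee$.

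The topology of $A$ has as neighbourhood basis of $0$ the images $U_b$ of $\varprojlim_aA^{(a,b)}$, and likewise for $B$. These subspaces exhaust $A$, and $U_bU_{b'}\subset U_{b+b'}$, so the product is continuous. The same reasoning applies to the cap products, $\sigma$, $\zeta$ and $\zeta^*$. For closed strings the next lemma is contained in~\cite{CO-Tate}; we include a proof which covers both cases.

\begin{lemma}\label{lem:Tate}
The space $A$ is graded Tate, and the pairing $\langle\cdot,\cdot\rangle$ given by {\rm(F3)} identifies $B$ with $A^\vee$, up to a degree shift by $m$.
\end{lemma}

\begin{proof}
Changing the inner and outer slopes one at a time, (F2) shows that $FH^{(a,b)}(H)$ and $FH^{<b}(H)$ stabilize for large $s$. Their limits are thus finite dimensional.

Fix a generic level $t$. The space $C=\varprojlim_aA^{(a,t)}$ is linearly compact and $D=\varinjlim_bA^{(t,b)}$ is discrete. Inverse limits of finite dimensional spaces are exact, so the exact triangles for $a<t<b$ yield a map $\p:D\to C$ and an exact sequence
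$$
0\to\coker\p\to A\to\ker\p\to0 .
$$
The map $\p$ factors through $\varinjlim_sFH^{<t}(H)$, so its image is finite dimensional and hence closed. Thus the open subspace $U_t=\coker\p$ is linearly compact.

By (F3), the corresponding sequence for $B$ at the level $-t$ is that of $\p^\vee:C^\vee\to D^\vee$. Its outer terms are $(\ker\p)^\vee$ and $(\coker\p)^\vee$. So $B\to A^\vee$ restricts to a topological isomorphism of open subspaces and is bijective on the quotients.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Frob}}
Put $d=1-m$. According to~\cite[\S5.2]{CHO}, we need continuous maps $\lambda:A\to A\otimes^!A$ and $\eps\in A^\vee$ such that $c=\lambda(1)$ and $\pi=(-1)^d\eps\mu$ satisfy
\begin{gather}
\pi\tau=\pi,\qquad\tau c=(-1)^dc,\label{eq:sym}\\
\mu=(-1)^d(\pi\otimes1)(1\otimes\lambda)=(1\otimes\pi)(\lambda\otimes1),\label{eq:Frob1}\\
\lambda=(1\otimes\mu)(c\otimes1)=(\mu\otimes1)(1\otimes c),\label{eq:Frob2}\\
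(\eps\otimes1)\lambda=1=(-1)^d(1\otimes\eps)\lambda,\qquad(\lambda\otimes1)\lambda=(-1)^d(1\otimes\lambda)\lambda.\label{eq:coalg}
\end{gather}

{\it The trace. }Let $\eps=\langle e,\cdot\rangle$. By (F3), the product and the cap products count the same pairs-of-pants, so that
$$
\langle fx,y\rangle=\langle f,xy\rangle,\qquad\langle xf,y\rangle=(-1)^{|x|(|f|+|y|)}\langle f,yx\rangle .
$$
Under Lemma~\ref{lem:Tate}, Poincar\'e duality therefore becomes a topological isomorphism
$$
P:A\to A^\vee,\qquad(Px)(y)=\eps(xy),
$$
of degree $-d$. Proposition~\ref{prop:identities}(a) for $f=ex$ and $g=e$ gives $ex=(-1)^{|x|}xe$. Pairing with $y$ we obtain $\eps(xy)=(-1)^{|x||y|}\eps(yx)$, which is the first relation in~\eqref{eq:sym}.

{\it The coproduct. }The product $f\circledast g=f\sigma(g)$ is continuous, so its transpose is a continuous map $\lambda:A\to A\otimes^!A$ of degree $d$. This is the secondary coproduct. We orient it by the Koszul sign of the degree shift,
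$$
\lambda^\vee\tau(f\otimes g)=(-1)^{d(|f|+1)}f\circledast g,
$$
where $|f|$ is the degree in $B$. Theorem~\ref{thm:PD} then says $\lambda^\vee\tau(P\otimes P)=P\mu$. Evaluated on $z\in A$, this reads
$$
(Py\otimes Px)\lambda z=(-1)^{|x||y|+d|x|+d}\,\eps(xyz).
$$
Since $P$ is onto and $\eps$ is a trace, it follows that
\begin{equation}\label{eq:contract}
(Py\otimes1)\lambda z=(-1)^{d|y|}yz,\qquad(1\otimes Px)\lambda z=(-1)^{|x||z|+d|x|+d}zx .
\end{equation}

{\it The relations. }The two formulas~\eqref{eq:contract} are~\eqref{eq:Frob1} written on elements, and for $x=y=1$ they are the counit relations. We check the others by contracting the first tensor factor with $Py$.

On $z$, each of the three maps in~\eqref{eq:Frob2} contracts to $(-1)^{d|y|}yz$. By~\eqref{eq:Frob2} and~\eqref{eq:contract}, both sides of the coassociativity relation in~\eqref{eq:coalg} contract to $\lambda(yz)$. Finally, $(-1)^d\tau\lambda z$ contracts to $(-1)^{d|y|+|y||z|}zy$. For $z=1$ this gives $\tau c=(-1)^dc$, and for commutative $A$ it gives the cocommutativity $\tau\lambda=(-1)^d\lambda$.

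{\it Duality with coproducts. }Write $\lambda z=\sum z'\otimes z''$. The trace property and~\eqref{eq:contract} give $\sum\eps(z'x)\eps(z''y)=(-1)^{d|x|}\eps(zyx)$. Evaluating $(P\otimes P)\lambda z$ on $x\otimes y$ multiplies this sum by the Koszul sign $(-1)^{d|x|+d+|x||y|}$. The result is $(-1)^{d+|x||y|}\eps(zyx)$, so
$$
(P\otimes P)\lambda=(-1)^d\,\tau\mu^\vee P .
$$
Thus $P$ intertwines the coproducts as well as the products. It follows that cohomology is a graded Frobenius algebra, isomorphic to $A$ via $PD$.\qed

\section{Open-closed relations}\label{sec:TQFT}

In this section we prove Theorem~\ref{thm:TQFT}. Subscripts $V$ and $L$ distinguish the closed and the open sector.

\subsection{The closed-open and open-closed maps}
That $\zeta$ is a unital algebra map with central image involves only primary operations. It follows from (F1) by moving interior punctures in a disc.

Turning both ends around exchanges the discs which define $\zeta$ and $\zeta^*$. So $\zeta:B_V\to B_L$ is the transpose of $\zeta^*:A_L\to A_V$, and we fix the overall sign of $\zeta^*$ by $\zeta|_{B_V}=(-1)^n(\zeta^*)^\vee$. Since $PD=\sigma^{-1}$, Proposition~\ref{prop:identities}(c) gives $P_L\zeta=(-1)^n(\zeta^*)^\vee P_V$, that is,
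\begin{equation}\label{eq:adjoint}
\eps_V(x\,\zeta^*y)=(-1)^{n|x|}\eps_L(\zeta x\cdot y).
\end{equation}
By the trace property this is equivalent to $P_V\zeta^*=\zeta^\vee P_L$. By~\eqref{eq:contract} and~\eqref{eq:adjoint}, contraction with $P_Vx$ sends both $(1\otimes\zeta)c_V$ and $(\zeta^*\otimes1)c_L$ to $(-1)^{|x|}\zeta x$. Hence these two tensors agree.

\subsection{The Cardy relation}
It remains to show $\zeta\zeta^*=0$. Fix $K=H_{\delta,\delta}$. The chords of $\pm K$ have bounded action, so continuation defines maps $\iota:FH(\pm K)\to A_L$. The strip with two outputs labelled $-K$ and $K$ defines the canonical element
$$
w=\sum w'\otimes w''\in FH(-K)\otimes FH(K)
$$
of the duality (F3). The sum is finite.

The map $\zeta\zeta^*$ counts annuli with an input on one boundary circle and an output on the other. As in the usual Cardy relation~\cite{Abouzaid}, deform the annulus until it breaks into the above strip, attached to the two outer inputs of a disc labelled $(-K,H,K;H)$. By (F1),
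$$
\zeta\zeta^*x=\sum\pm\,\iota(w')\,x\,\iota(w''),
$$
with signs depending only on the degrees. So it suffices to show that $(\iota\otimes\iota)w$ vanishes in the algebraic tensor product $A_L\otimes A_L$. By (F3), its contraction with $f\in B_L=A_L^\vee$ in the second factor is, up to sign, the image of $f$ under continuation along $-H\le-K\le H$. This is the primary continuation map $B_L\to A_L$, which vanishes because it also factors through $\ell$. This proves Theorem~\ref{thm:TQFT}.\qed

\begin{remark}\label{rmk:Cardy}
If $A_L$ has finite total dimension, then~\cite[Definition~6.1]{CHO} requires in addition that $\mu\tau\lambda=0$ on $A_L$. We have not been able to prove this, or to complete the argument for it in~\cite[\S6.2]{CHO}. It has strong consequences. Indeed, \eqref{eq:contract} gives $\eps\mu\tau\lambda(1)=\pm\chi(A_L)$, and $A_L\cong H^{-*}(\p L)$ if $\p L$ has no Reeb chords. Over $\Q$, the identity would therefore imply Arnold's chord conjecture for every $\p L$ as above with $\chi(\p L)\ne0$. We know no example in which $A_L$ is finite dimensional and nonzero; compare~\cite{Ganatra}. For a cotangent fibre of a closed manifold, $A_L$ contains the homology of the based loop space and is infinite dimensional. The identity plays no role in Theorems~\ref{thm:PD} and~\ref{thm:Frob}.
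\end{remark}

\end{document}
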